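\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introdefn}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\B{\mathfrak{B}}
\def\KK{\mathfrak{K}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\Pz{\mathscr{P}_0}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs of characterisations for coarse embeddability]{Short proofs of three characterisations for coarse embeddability}
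\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Zhang and Zhu recently characterised coarse embeddability into Hilbert space, for metric spaces of bounded geometry, by escaping quasi-local couplings, by Schur multipliers, and by operator norm state localisation. We give short, self-contained proofs of all three characterisations. A non-embeddable space is handled by one finite-dimensional separation argument, which gives a Poincar\'e inequality at a fixed scale. An embeddable space is handled by the signs of a Gaussian process. As an application, we recover their theorem on ghost projections.
\end{abstract}

\maketitle

\section{Introduction}

A metric space $(X,d)$ \emph{coarsely embeds into Hilbert space} if some Hilbert-space-valued map $F$ on $X$ satisfies
\[
\rho_-(d(x,y))\le\|F(x)-F(y)\|\le\rho_+(d(x,y))\quad\text{for all}\quad x,y\in X,
\]
where $\rho_\pm:[0,\infty)\to[0,\infty)$ are non-decreasing and unbounded. The notion goes back to Gromov \cite{Gro93}. For spaces of bounded geometry it implies the coarse Baum--Connes conjecture, by a theorem of Yu \cite{Yu00}.

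Yu's stronger Property A has well-known descriptions in terms of operators on $\ell^2(X)$. It is equivalent to the compactness of all ghosts in the uniform Roe algebra \cite{RW14}, and to the operator norm localisation property \cite{CTWY08,Sak14}. Li, Zhang and Zhu \cite{LZZ} found counterparts of both results for coarse embeddability, together with a third characterisation by measures. All the results stated in this introduction are theirs. The purpose of this paper is to give simpler proofs.

Throughout, $X$ is a discrete metric space of bounded geometry and $E_R:=\{(x,y):d(x,y)\le R\}$. The uniform Roe algebra $C^*_u(X)$ and the uniform quasi-local algebra $C^*_{uq}(X)$ are recalled in Section~\ref{sec:pre}.

\subsection{Escaping quasi-local couplings and ghost projections}

\begin{introdefn}
A sequence $\{\nu_n\}_n$ of finitely supported symmetric probability measures on $X\times X$ is an \emph{escaping quasi-local coupling} if:
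\begin{itemize}
\item[\textbf{(E)}] $\nu_n(E_s)\to0$ for each $s>0$;
\item[\textbf{(Q)}] $\sup\{\nu_n(A\times B):n\in\NN,\ d(A,B)>R\}\to0$ as $R\to\infty$.
\end{itemize}
\end{introdefn}

\begin{introthm}\label{thm:coupling}
The space $X$ coarsely embeds into Hilbert space if and only if there is no escaping quasi-local coupling on $X$.
\end{introthm}

The main application in \cite{LZZ} concerns \emph{sparse} spaces. These are disjoint unions of finite sets $X_n$ such that $d(X_n,X_m)\to\infty$ as $n+m\to\infty$ with $n\ne m$.

\begin{introcor}\label{cor:ghost}
Suppose that $X$ is sparse and coarsely embeds into Hilbert space, and let $P\in\B(\ell^2(X))$ be a ghost projection. Then $\dist(P,C^*_{uq}(X))$ and $\dist(P,C^*_u(X))$ both equal $0$ if $P$ is compact, and both equal $\frac12$ otherwise.
\end{introcor}

\subsection{Schur multipliers}

Let $\Pz(X)$ consist of the positive-definite kernels $\varphi$ on $X$ which equal $1$ on the diagonal and tend to $0$ uniformly as $d(x,y)\to\infty$. Write $M_\varphi(T):=(\varphi(x,y)T_{xy})_{x,y}$ and
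\[
J_0(X):=\{T\in C^*_u(X):M_\varphi(T^*T)\text{ is compact for all }\varphi\in\Pz(X)\}.
\]

\begin{introthm}\label{thm:schur}
The following are equivalent:
\begin{enumerate}
\item $X$ coarsely embeds into Hilbert space;
\item some sequence $\{\varphi_n\}_n$ in $\Pz(X)$ satisfies $\|M_{\varphi_n}(T)-T\|\to0$ for all $T\in C^*_{uq}(X)$;
\item a positive $T\in C^*_u(X)$ is compact whenever $M_\varphi(T)$ is compact for all $\varphi\in\Pz(X)$;
\item the same holds for positive $T\in C^*_{uq}(X)$;
\item $J_0(X)=\KK(\ell^2(X))$.
\end{enumerate}
\end{introthm}

\subsection{Operator norm state localisation}

\begin{introdefn}
The space $X$ has the \emph{operator norm state localisation property (ONSL)} if each $R>0$ and $\varepsilon\in(0,1)$ admit a non-increasing $\omega:[0,\infty)\to[0,1]$, vanishing at infinity, with the following property. For every positive $T\in\B(\ell^2(X))$ of propagation at most $R$, there is a positive operator $D$ of trace one with
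\[
\Tr(TD)\ge(1-\varepsilon)\|T\|\quad\text{and}\quad|D_{xy}|\le\omega(d(x,y))\sqrt{D_{xx}D_{yy}}\quad\text{for all }x,y\in X.
\]
\end{introdefn}

\begin{introthm}\label{thm:onsl}
The space $X$ coarsely embeds into Hilbert space if and only if it has ONSL.
\end{introthm}

\subsection{Ideas of the proofs}

For a non-embeddable space, \cite{LZZ} starts from Tessera's theorem \cite{Tes09}, which bounds the energy of Lipschitz maps against measures on distant pairs. Three further steps lead from there to operators. The measures are moved to a sparse subspace \cite[Proposition 3.3]{LZZ}. A minimax argument then produces a second, dominating measure \cite[Lemma 3.5]{LZZ}. Finally, that measure has unbounded range, so the resulting matrices have to be truncated \cite[Proposition 3.6]{LZZ}.

We obtain both measures from a single separation argument, with the dominating one supported in a fixed $E_R$ (Proposition~\ref{prop:poincare}). The matrices then have propagation at most $R$ from the start, and one cutoff function makes their supports disjoint. Thus Tessera's theorem, the sparse refinement, the minimax argument and the truncation are all avoided.

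For an embeddable space, \cite[Section 4]{LZZ} decomposes the kernel $e^{-t\|F(x)-F(y)\|}$ into cuts. The theorems do not require this particular kernel. We choose the random cut first, namely the set where a Gaussian process is positive, and use whichever kernel it produces. Removing a boundary from one side of the cut then excludes couplings directly, without any operators. The same step gives the Schur approximation.

Several ideas are borrowed. The separation argument is the duality of Linial, London and Rabinovich \cite{LLR95} (see \cite[Proposition 15.5.2]{Mat02}). It was brought to coarse embeddings by Tessera \cite{Tes09} and, in minimax form, by Ostrovskii \cite{Ost09}; Proposition~\ref{prop:poincare} is a fixed-scale variant of their theorems. Summing bounded kernels over all scales is as in \cite{DG03}, and the random cut is the hyperplane rounding of \cite{GW95}. From \cite{LZZ} we keep the idea of averaging over cuts with their boundaries removed, the pair of matrices $S_n\le M_n$, and the way these tools are applied in Sections~\ref{sec:II} and~\ref{sec:III}. No result of these papers is assumed. Apart from textbook facts, we quote only Schoenberg's theorem. The further applications and refinements in \cite{LZZ} are not revisited.

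\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:obs} and~\ref{sec:cuts} treat non-embeddable and embeddable spaces, respectively. The three characterisations follow in Sections~\ref{sec:I}--\ref{sec:III}. Theorem~\ref{thm:coupling} needs only Proposition~\ref{prop:poincare} and Lemma~\ref{lem:cut}.

\section{Preliminaries}\label{sec:pre}

Bounded geometry means that $N_X(R):=\sup_x|B(x,R)|$ is finite for all $R$, where $B(x,R)$ is the closed ball. In particular, $X$ is countable. Call $A,B\subseteq X$ \emph{$R$-separated} if $A\times B$ is disjoint from $E_R$. This follows from $d(A,B)>R$ and implies $d(A,B)\ge R$, so it may replace $d(A,B)>R$ in \textbf{(Q)}.

An operator $T\in\B(\ell^2(X))$ has \emph{propagation at most $R$} if its entries $T_{xy}$ vanish outside $E_R$. It is a \emph{ghost} if its entries vanish at infinity in $X\times X$. It is \emph{quasi-local} if
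\[
q_R(T):=\sup\{\|\chi_AT\chi_B\|:A,B\text{ are $R$-separated}\}
\]
tends to $0$ as $R\to\infty$. The quasi-local operators form the $C^*$-algebra $C^*_{uq}(X)$. It contains $C^*_u(X)$, the norm closure of the finite-propagation operators, which in turn contains the compact operators $\KK(\ell^2(X))$. For $\varphi\in\Pz(X)$ we have $|\varphi|\le1$, and $M_\varphi$ is a positive contraction on $\B(\ell^2(X))$ which preserves compactness.

\begin{thm}[{Schoenberg \cite{Sch38}; see \cite[Appendix C]{BHV08}}]\label{thm:schoenberg}
For a real symmetric kernel $k$ on a set $Y$ which vanishes on the diagonal, the following are equivalent:
\begin{enumerate}
\item $k(x,y)=\|G(x)-G(y)\|^2$ for some Hilbert-space-valued map $G$;
\item $\sum_{x,y}a_xa_yk(x,y)\le0$ for all finitely supported $a:Y\to\RR$ with $\sum_xa_x=0$;
\item $e^{-tk}$ is positive-definite for all $t>0$.
\end{enumerate}
\end{thm}

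Denote the set of these kernels by $\cC(Y)$. By (2), it is a convex cone which is closed under pointwise limits. By (2) and (3), it contains $1-e^{-k}$ whenever it contains $k$.

For a finitely supported positive measure $\mu$ on $X\times X$, write $|\mu|$ for its total mass and put
\[
\cE_\mu(f):=\sum_{x,y}\mu(x,y)|f(x)-f(y)|^2\quad\text{for}\quad f:X\to\CC.
\]
For non-empty $A\subseteq X$ and $L>0$, the cutoff $f_{A,L}(x):=\min\{1,d(x,A)/L\}$ is $\frac1L$-Lipschitz. Hence
\begin{equation}\label{eq:cutoff}
\cE_\mu(f_{A,L})\le|\mu|R^2/L^2\quad\text{if $\mu$ is supported in }E_R.
\end{equation}

\section{Poincar\'e inequalities and matrix obstructions}\label{sec:obs}

\subsection{A Poincar\'e inequality at a fixed scale}

\begin{prop}\label{prop:poincare}
Suppose that $X$ does not coarsely embed into Hilbert space. Then there is an integer $R\ge1$ such that, for every $r\ge R$, there are finitely supported symmetric positive measures $\mu,\nu$ on $X\times X$ satisfying:
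\begin{enumerate}
\item $\mu$ is supported in $E_R$, and $|\mu|\le2^R$;
\item $\nu(E_r)=0$ and $|\nu|=1$;
\item $\cE_\nu(f)\le\cE_\mu(f)$ for all $f:X\to\CC$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r\ge R$ and finite $Y\subseteq X$, consider the non-empty open convex set
\[
U(R,r,Y):=\{u\in\RR^{Y\times Y}:u<2^{-R}\text{ on }E_R,\ u>1\text{ outside }E_r\}.
\]
We claim that there is $R$ such that, for every $r\ge R$, some $U(R,r,Y)$ is disjoint from $\cC(Y)$. Otherwise, for each $R$ there is $r_R\ge R$ such that every finite $Y$ carries a kernel $k_{R,Y}\in\cC(Y)\cap U(R,r_R,Y)$. Put
\[
\psi_Y:=\sum_{R=1}^\infty\big(1-e^{-k_{R,Y}}\big).
\]
At a pair $(x,y)$, the $R$-th term lies in $[0,1]$. It is below $2^{-R}$ if $R\ge d(x,y)$, and above $\frac12$ if $r_R<d(x,y)$. So $\psi_Y\in\cC(Y)$ and
\[
\tfrac12\,\big|\{R:r_R<d(x,y)\}\big|\le\psi_Y(x,y)\le d(x,y)+1.
\]
Let $Y$ increase to $X$ and pass to a pointwise convergent subsequence. The limit lies in $\cC(X)$ and obeys the same bounds, so it comes from a coarse embedding. This contradiction proves the claim.

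Take such $R$, $r$ and $Y$, and separate the cone $\cC(Y)$ from $U:=U(R,r,Y)$. We get a non-zero $w\in\RR^{Y\times Y}$ with
\[
\langle w,k\rangle\le0\le\langle w,u\rangle\quad\text{for all }k\in\cC(Y)\text{ and }u\in U.
\]
The coordinates of $u\in U$ are unbounded below on $E_R$, unbounded above outside $E_r$, and unconstrained elsewhere. Hence $w=\nu-\mu$, where $\mu\ge0$ is supported in $E_R$ and $\nu\ge0$ vanishes on $E_r$. Taking the infimum over $U$ gives $|\nu|\ge2^{-R}|\mu|$. In particular $\nu\ne0$, and we rescale so that $|\nu|=1$. The choice $k(x,y)=|f(x)-f(y)|^2$ gives (3). Symmetrising $\mu$ and $\nu$ preserves (1)--(3).
\end{proof}

\subsection{Matrix obstructions}

For Theorems~\ref{thm:schur} and~\ref{thm:onsl}, we rewrite this inequality in terms of matrices.

\begin{prop}\label{prop:matrix}
Suppose that $X$ does not coarsely embed into Hilbert space. Then there are $R>0$, $c\in(0,1)$, pairwise disjoint finite sets $Z_n\subseteq X$ and self-adjoint $S_n,M_n\in\B(\ell^2(Z_n))$ such that:
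\begin{enumerate}
\item $S_n$ has propagation at most $R$;
\item the entries of $M_n$ are non-negative and vanish on $E_n$;
\item $-2\,\Id\le S_n\le M_n$ and $\|M_n\|\le1$;
\item $S_n$ has an eigenvalue which is at least $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $R$ from Proposition~\ref{prop:poincare}, and put $L:=R\sqrt{2^{R+1}}$ and $c:=2^{-R-2}$. We proceed recursively. Let $K$ be a non-empty finite set containing $Z_1,\dots,Z_{n-1}$, and take $\mu,\nu$ for $r:=n+\diam K+2L$. Consider the marginals $h(x):=\sum_y\mu(x,y)$ and $m(x):=\sum_y\nu(x,y)$. The inequality $\cE_\nu\le\cE_\mu$, applied to $\chi_{\{x\}}$, gives $m(x)\le h(x)$.

On $Z_n:=\{x\notin K:h(x)>0\}$, define
\[
(M_n)_{xy}:=\frac{\nu(x,y)}{\sqrt{h(x)h(y)}},\qquad
(S_n)_{xy}:=\frac{\mu(x,y)+\delta_{xy}\,(m(x)-h(x))}{\sqrt{h(x)h(y)}}.
\]
Then (1) and (2) hold. The vectors of $\ell^2(Z_n)$ are exactly those of the form $\xi=\sqrt h\,f$ with $f:X\to\CC$ vanishing on $K$. Points with $h(x)=0$ carry no mass of $\mu$ or $\nu$, so
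\[
\langle M_n\xi,\xi\rangle=\sum_xm(x)|f(x)|^2-\tfrac12\cE_\nu(f),\qquad
\langle S_n\xi,\xi\rangle=\sum_xm(x)|f(x)|^2-\tfrac12\cE_\mu(f).
\]
Now (3) follows from $\cE_\nu\le\cE_\mu$ and the elementary bounds
\[
\tfrac12\cE_\nu(f)\le2\sum_xm(x)|f(x)|^2\le2\|\xi\|^2,\qquad\tfrac12\cE_\mu(f)\le2\|\xi\|^2.
\]

For (4), take $f=f_{K,L}$. If $\nu(x,y)>0$, then $d(x,y)>\diam K+2L$, so $f(x)=1$ or $f(y)=1$. Thus
\[
\sum_xm(x)f(x)^2=\tfrac12\sum_{x,y}\nu(x,y)\big(f(x)^2+f(y)^2\big)\ge\tfrac12,
\]
while $\cE_\mu(f)\le\frac12$ by \eqref{eq:cutoff}. Hence $\langle S_n\xi,\xi\rangle\ge\frac14$. Since $\|\xi\|^2\le|\mu|\le2^R$, we obtain (4).
\end{proof}

\section{Random cuts and Schur approximation}\label{sec:cuts}

For $A\subseteq X$, let $\partial_RA:=\{y\notin A:B(y,R)\cap A\ne\emptyset\}$. Then
\begin{equation}\label{eq:split}
A^c=A'\sqcup\partial_RA,\quad\text{where $A$ and $A'$ are $R$-separated.}
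\end{equation}

\begin{lem}\label{lem:cut}
Suppose that $X$ coarsely embeds into Hilbert space. Then there are random subsets $A_t\subseteq X$, for $t>0$, such that:
\begin{enumerate}
\item the kernel $\varphi_t(x,y):=1-4\,\PP(x\in A_t,\ y\notin A_t)$ is symmetric and lies in $\Pz(X)$;
\item for each $R$, the number $p_t(R):=\sup_y\PP(y\in\partial_RA_t)$ tends to $0$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a coarse embedding with control functions $\rho_\pm$. By Theorem~\ref{thm:schoenberg}, $\kappa(x,y):=e^{-t\|F(x)-F(y)\|^2}$ is the covariance of a centred real Gaussian process $(g_x)_{x\in X}$. Put $A_t:=\{x:g_x>0\}$.

The pair $(g_x,g_y)$ has the law of the inner products of a standard planar Gaussian vector with two unit vectors at angle $\arccos\kappa(x,y)$. By rotation invariance,
\[
\PP(x\in A_t,\ y\notin A_t)=\frac{\arccos\kappa(x,y)}{2\pi}.
\]
So $\varphi_t=\frac2\pi\arcsin\kappa$ is symmetric and tends to $0$ uniformly as $d(x,y)\to\infty$. Moreover, $\varphi_t(x,y)=\EE[\sigma(x)\sigma(y)]$ for the signs $\sigma:=2\chi_{A_t}-1$, so $\varphi_t$ is positive-definite and equals $1$ on the diagonal. Finally, a union bound over $B(y,R)$ gives $p_t(R)\le N_X(R)\arccos\big(e^{-t\rho_+(R)^2}\big)$, which proves (2).
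\end{proof}

Each random variable averaged below depends on finitely many $g_x$ only, so measurability is automatic.

\begin{prop}\label{prop:approx}
In the setting of Lemma~\ref{lem:cut}, all $T\in\B(\ell^2(X))$ and $R,t>0$ satisfy
\[
\|T-M_{\varphi_t}(T)\|\le4q_R(T)+4\|T\|\sqrt{p_t(R)}.
\]
In particular, $\|T-M_{\varphi_t}(T)\|\to0$ as $t\to0$ for every $T\in C^*_{uq}(X)$.
\end{prop}

\begin{proof}
Write $A=A_t$, and let $\xi,\eta$ be finitely supported unit vectors. By the definition of $\varphi_t$ and \eqref{eq:split},
\[
\big|\langle(T-M_{\varphi_t}(T))\xi,\eta\rangle\big|=4\big|\EE\langle\chi_AT\chi_{A^c}\xi,\eta\rangle\big|\le4q_R(T)+4\|T\|\,\EE\|\chi_{\partial_RA}\xi\|.
\]
It remains to note that $\EE\|\chi_{\partial_RA}\xi\|^2=\sum_y|\xi(y)|^2\,\PP(y\in\partial_RA)\le p_t(R)$. For the last assertion, let $t\to0$ and then $R\to\infty$.
\end{proof}

\section{Characterisation I: escaping quasi-local couplings}\label{sec:I}

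\subsection{Proof of the characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
For a sequence $\{\nu_n\}_n$ of finitely supported probability measures, let $\alpha(L)$ be the supremum of $\nu_n(A\times B)$ over all $n$ and all $L$-separated $A,B$. Condition \textbf{(Q)} says that $\alpha(L)\to0$ as $L\to\infty$.

Suppose that $X$ does not coarsely embed. Let $\nu_n$ be the measure $\nu$ given by Proposition~\ref{prop:poincare} for $r=R+n$. Then \textbf{(E)} holds. If $A\ne\emptyset$ and $B$ are $L$-separated, then $f_{A,L}$ equals $0$ on $A$ and $1$ on $B$. So Proposition~\ref{prop:poincare} and \eqref{eq:cutoff} give
\[
\nu_n(A\times B)\le\cE_{\nu_n}(f_{A,L})\le2^RR^2/L^2,
\]
which proves \textbf{(Q)}.

Now suppose that $X$ coarsely embeds and that $\{\nu_n\}_n$ satisfies \textbf{(E)}. By Lemma~\ref{lem:cut} and \eqref{eq:split},
\[
\frac14\Big(1-\int\varphi_t\,d\nu_n\Big)=\EE\,\nu_n(A_t\times A_t^c)\le\alpha(L)+\EE\,\nu_n(X\times\partial_LA_t)\le\alpha(L)+p_t(L).
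\]
Since $\varphi_t\in\Pz(X)$, condition \textbf{(E)} makes the integral tend to $0$ as $n\to\infty$. Letting $t\to0$ afterwards, we get $\alpha(L)\ge\frac14$ for every $L$. So \textbf{(Q)} fails.
\end{proof}

\begin{rem}
The proof shows that Theorem~\ref{thm:coupling} remains true if \textbf{(Q)} is weakened to the condition that $\alpha(L)<\frac14$ for a single $L$. The constant is sharp. For $X=\mathbb Z$, the uniform measures on $\{1,\dots,n\}^2$ satisfy \textbf{(E)} and have $\alpha(L)\le\frac14$ for all $L$.
\end{rem}

\subsection{Application: ghost projections}

The reduction to block projections below follows \cite[Section 5.2]{LZZ}. The last step is a direct trace estimate.

\begin{proof}[Proof of Corollary~\ref{cor:ghost}]
The algebra $C^*_u(X)$ contains the compact operators and $\frac12\Id$, and $\|P-\frac12\Id\|=\frac12$. So it suffices to show that $P$ is compact if $\beta:=\|P-T\|<\frac12$ for some $T\in C^*_{uq}(X)$. We may take $T$ self-adjoint. Its spectrum lies within $\beta$ of $\{0,1\}$, so $Q:=\chi_{(1/2,\infty)}(T)$ is a quasi-local projection with $\|P-Q\|\le2\beta<1$. As $Q$ is injective on the range of $P$, it is enough to prove that $Q$ is compact. For every $R$,
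\[
(1-2\beta)\|Q\delta_x\|\le\|PQ\delta_x\|\le\Big(\sum_{y\in B(x,R)}P_{yy}\Big)^{1/2}+q_R(Q).
\]
Since $P$ is a ghost, it follows that $Q_{xx}=\|Q\delta_x\|^2\to0$ as $x\to\infty$.

Put $a_n:=\chi_{X_n}Q\chi_{X_n}$. Given $R$, choose $N$ such that each $X_n$ with $n>N$ is $R$-separated from its complement. Then $\|a_n-a_n^2\|\le q_R(Q)$ for $n>N$. Let $Z$ be the union of these $X_n$, and let $A\subseteq Z$ include each of them independently with probability $\frac12$. Entrywise,
\[
\chi_ZQ\chi_Z-\bigoplus_{n>N}a_n=4\,\EE\big[\chi_AQ\chi_{Z\setminus A}\big],
\]
so this operator has norm at most $4q_R(Q)$. Since $R$ is arbitrary and $X\setminus Z$ is finite, $Q-\bigoplus_na_n$ is compact, and there are projections $Q_n$ on $\ell^2(X_n)$ with $\|Q_n-a_n\|\to0$. It remains to show that $Q_n=0$ for large $n$.

By Proposition~\ref{prop:approx}, some $\varphi=\varphi_t$ satisfies $\|Q-M_\varphi(Q)\|<\frac12$. Compressing to $X_n$ gives $\|Q_n-M_\varphi(Q_n)\|\le\frac12$ for large $n$. Choose $s$ with $|\varphi|\le\frac14$ outside $E_s$. On $E_s$ use $|(Q_n)_{xy}|^2\le(Q_n)_{xx}(Q_n)_{yy}$. For large $n$ this yields
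\begin{align*}
\tfrac12\Tr Q_n\le\Tr\big(Q_nM_\varphi(Q_n)\big)&=\sum_{x,y}\varphi(x,y)|(Q_n)_{xy}|^2\\
&\le\Big(\tfrac14+N_X(s)\max_x(Q_n)_{xx}\Big)\Tr Q_n.
\end{align*}
The maximum tends to $0$, so $Q_n=0$ eventually.
\end{proof}

\section{Characterisation II: Schur multipliers}\label{sec:II}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
``(1) $\Rightarrow$ (2)'' is Proposition~\ref{prop:approx} with $t=1/n$. The implications ``(2) $\Rightarrow$ (4) $\Rightarrow$ (3)'' are immediate.

``(3) $\Leftrightarrow$ (5)'': We always have $\KK(\ell^2(X))\subseteq J_0(X)$. If (3) holds and $T\in J_0(X)$, then $T^*T$ is compact, and hence so is $T$. If (5) holds and $T$ is as in (3), then $T^{1/2}\in J_0(X)$ is compact, and hence so is $T$.

``(3) $\Rightarrow$ (1)'': Suppose that (1) fails. With the matrices of Proposition~\ref{prop:matrix}, put $S:=\bigoplus_nS_n$ and $M:=\bigoplus_nM_n$, extended by zero to $\ell^2(X)$. Then $S$ has finite propagation, so its positive part $V:=S_+$ lies in $C^*_u(X)$. Every block of $V$ has norm at least $c$. Hence $T:=V^3$ is not compact, and
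\[
0\le T=VSV\le VMV.
\]
As $M_\varphi$ is positive, (3) fails once we show that $M_\varphi(W^*MW)$ is compact for all $\varphi\in\Pz(X)$ and $W\in C^*_u(X)$.

By continuity, we may assume that $W$ has propagation at most some $s$. By bounded geometry, the matrix $\widetilde W:=(|W_{xy}|)_{x,y}$ is then a bounded operator. For $n>2s$, put $M^{(n)}:=\bigoplus_{j\ge n}M_j$. The entries of $W^*M^{(n)}W$ vanish on $E_{n-2s}$, and their moduli are at most the entries of $\widetilde W^*M\widetilde W$. Therefore
\[
\|M_\varphi(W^*M^{(n)}W)\|\le\|\widetilde W\|^2\sup_{d(x,y)>n-2s}|\varphi(x,y)|\longrightarrow0\quad\text{as }n\to\infty.
\]
Since $M-M^{(n)}$ has finite rank, $M_\varphi(W^*MW)$ is a norm limit of compact operators.
\end{proof}

\section{Characterisation III: operator norm state localisation}\label{sec:III}

\begin{proof}[Proof of Theorem~\ref{thm:onsl}]
Suppose that $X$ coarsely embeds, and fix $R$ and $\varepsilon$. By Lemma~\ref{lem:cut}, choose $t$ with $4\sqrt{p_t(R)}\le\varepsilon/2$. Let $\omega(s)$ be the supremum of $|\varphi_t(x,y)|$ over $d(x,y)\ge s$, taken to be $0$ if there is no such pair. Given a positive $T$ of propagation at most $R$, pick a finitely supported unit vector $\xi$ with $\langle T\xi,\xi\rangle\ge(1-\varepsilon/2)\|T\|$, and put
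\[
D_{xy}:=\varphi_t(x,y)\,\xi(x)\overline{\xi(y)}.
\]
Then $D$ is positive, has trace one, and satisfies $|D_{xy}|\le\omega(d(x,y))\sqrt{D_{xx}D_{yy}}$. Since $\varphi_t$ is symmetric and $q_R(T)=0$, Proposition~\ref{prop:approx} gives
\[
\Tr(TD)=\langle M_{\varphi_t}(T)\xi,\xi\rangle\ge(1-\varepsilon)\|T\|.
\]

Conversely, suppose that $X$ has ONSL but does not coarsely embed. Take $R,c,S_n,M_n$ from Proposition~\ref{prop:matrix}, extend the matrices by zero, and let $\omega$ correspond to $R$ and $\varepsilon:=c/6$. The operator $T_n:=S_n+2\,\Id$ is positive, has propagation at most $R$, and satisfies $2+c\le\|T_n\|\le3$. Let $D$ be given by ONSL for $T_n$, and consider the unit vector $v(x):=\sqrt{D_{xx}}$. The entries of $M_n$ are non-negative and vanish on $E_n$, so
\[
2+\tfrac c2\le\Tr(T_nD)\le2+\Tr(M_nD)\le2+\omega(n)\langle M_nv,v\rangle\le2+\omega(n).
\]
This is impossible for large $n$.
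\end{proof}

\end{document}
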